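# A short proof that ω-regular model checking of probabilistic pushdown automata is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza, Kučera and Mayr proved that the probability with which a probabilistic pushdown automaton satisfies an ω-regular property is effectively definable in the first-order theory of the reals. Their proof and its later variants construct a finite Markov chain and analyse its bottom components. We give a one-page proof that does neither. Abort the run with probability $z$ at every visit to a set $F$. The probability of visiting $F$ infinitely often is the infimum over $z>0$ of the probability of aborting, and this infimum is first-order definable. Muller conditions follow by inclusion–exclusion. The more general form of the theorem, for observing automata, then follows from Lévy's zero–one law.

## 1. The theorem

A *probabilistic pushdown automaton* (pPDA) $\Delta$ has a finite set $Q$ of control states, a finite stack alphabet $\Gamma$, and finitely many rules
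$$pX\xrightarrow{x}q\alpha\qquad(p,q\in Q,\ X\in\Gamma,\ \alpha\in\Gamma^*,\ x>0).$$
The elements of $H=Q\times\Gamma$ are called *heads*. Each head either has no rules or has rules whose probabilities sum to 1. When $\Delta$ is the input of an algorithm, its probabilities are rational.

A *configuration* is a word $p\gamma\in Q\Gamma^*$, and its *height* is $|\gamma|$. The configuration $pX\beta$ has head $pX$, and the rule above moves it to $q\alpha\beta$ with probability $x$. A *run* is a maximal path. It is finite if it reaches an empty stack or a head without rules.

We write $\mathbb P_c$ for the usual probability measure on runs from $c$, and $h_t$ for the head at time $t$. Let $\mathrm{Inf}\subseteq H$ be the set of heads that occur infinitely often. It is empty exactly when the run is finite.

A *deterministic Muller automaton* over $H$ has a finite state set $B$, an initial state $s_0$, a transition function $\delta:B\times H\to B$, and a family $\mathcal M\subseteq 2^B$. It accepts a run of $\Delta$ if the run is infinite and the set of states visited infinitely often while reading $h_0h_1\cdots$ belongs to $\mathcal M$. These automata express exactly the ω-regular properties of the sequence of heads.

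A real number depending on an input is *effectively definable* if one can compute from the input a first-order formula over $(\mathbb R,+,\cdot,\le)$ that this number alone satisfies. Finite sums and differences of such numbers are effectively definable.

**Theorem 1** ([1, §5.4]). *Given a pPDA, an initial configuration and a deterministic Muller automaton, the probability of acceptance is effectively definable.*

The first-order theory of $(\mathbb R,+,\cdot,\le)$ is decidable (Tarski [2]). So one can decide whether this probability is less than, equal to or greater than a given rational. By bisection, one can also compute rational bounds on it to any precision.

The original paper proves the theorem for a larger class of specifications. Call a time $t$ a *minimum* of an infinite run if no later height is smaller than the height at $t$. Every infinite run has infinitely many minima $t_1<t_2<\cdots$.

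An *observing automaton* is a deterministic automaton $\mathcal A$ over $H$ with a finite state set $A$, an initial state $a_0$, and a family $\mathit{Acc}\subseteq 2^A$. Its $i$-th *observation* is the state reached from $a_0$ on the word $h_{t_i+1}\cdots h_{t_{i+1}}$. Let $\mathrm{Obs}\subseteq A$ be the set of observations made infinitely often, taken to be empty on finite runs. A run is accepted if it is infinite and $\mathrm{Obs}\in\mathit{Acc}$.

**Theorem 2** ([1, §5.3]). *Theorem 1 also holds for observing automata.*

## 2. Previous proofs and what is new

Theorem 1 was proved for deterministic Büchi automata in the conference version of [1]. Brázdil, Kučera and Stražovský [3] extended it to Muller automata. Etessami and Yannakakis [4] obtained better complexity bounds, working with the equivalent model of recursive Markov chains. See [5] for a survey. Later work treats richer specifications [6, 7] and richer systems [8].

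The proofs for pPDA known to us all construct a finite Markov chain. It is $M_\Delta$ in [1], the *conditioned summary chain* in [4], the *step chain* in [6], and the *support chain* in [7]. The common plan is as follows.

1. Express termination probabilities by polynomial equations.
2. Determine the heads from which non-termination has positive probability.
3. Prove that the heads at successive minima form a homogeneous Markov chain, and compute its transition probabilities. This requires conditioning on the future, because minima are not stopping times.
4. Transfer probabilities between runs and trajectories of this chain.
5. Classify its bottom strongly connected components as accepting or rejecting, taking into account what happens between minima.
6. Express the probability of hitting an accepting component.

In [1], steps 2–6 take ten lemmas.

**What is new.** The theorems are known, and our contribution is the proof.

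* For Theorem 1 we keep step 1 and replace steps 2–6 by one limit and one inclusion–exclusion identity. The proof uses no minima, no conditioning on non-termination and no theory of finite Markov chains. Its key formula, (2) below, expresses a Büchi probability as the infimum of an explicit polynomial program.
* We deduce Theorem 2 from Theorem 1, reversing the order of [1]. This also needs no finite chain.

To our knowledge, neither argument has been given for pPDA before. We use only Tarski's theorem, bounded convergence and, for Theorem 2, Lévy's zero–one law. No result about pPDA is assumed.

**Credit for the ingredients.** Lemma 3 is the standard least-solution lemma [1, 9], which we reprove. Hahn et al. [10] divert a small probability to a sink at each accepting transition in order to approximate Büchi objectives in finite Markov decision processes. Discounted temporal properties appear in [11], and discounted quantities for pPDA in [12]. The use of Tarski's theorem for vanishing discounts goes back to Bewley and Kohlberg [13]. Our observation is that, for a pPDA, the diverted probability can be a quantified variable in the termination equations, which turns the approximation into an exact definition.

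## 3. Proof of Theorem 1

Given real $Q\times Q$ matrices $T=(T_X)_{X\in\Gamma}$, put $T_{X_1\cdots X_n}=T_{X_1}\cdots T_{X_n}$ and $T_\varepsilon=I$. Let $\mathrm{Eq}(\Delta)$ be the following finite system of polynomial constraints on their entries:
$$T_X(p,q)\ge 0,\qquad T_X(p,q)=\sum_{pX\xrightarrow{x}r\alpha}x\,T_\alpha(r,q)\qquad(p,q\in Q,\ X\in\Gamma).\tag{1}$$

**Lemma 3.** *For every pPDA $\Delta$ with real probabilities,*
$$\mathbb P_{p\gamma}(\text{reach }q\varepsilon)=\min\{\,T_\gamma(p,q): T\text{ satisfies }\mathrm{Eq}(\Delta)\,\}.$$

*Proof.* Denote the left side by $R_\gamma(p,q)$, so that $R_\varepsilon=I$. A move lowers the height by at most one. Hence a path from $p\alpha\beta$ to $q\varepsilon$ can be cut at its first configuration of height $|\beta|$. The first part is a path from $p\alpha$ to some $r\varepsilon$, with $\beta$ appended to every stack. The second part is a path from $r\beta$ to $q\varepsilon$. This decomposition is bijective and probabilities multiply, so $R_{\alpha\beta}=R_\alpha R_\beta$. Splitting off the first move now shows that $(R_X)_{X\in\Gamma}$ satisfies (1). Thus the value $R_\gamma(p,q)$ is attained.

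Now let $T$ be any solution. Fix $q$ and define $f(p\gamma)=T_\gamma(p,q)$ on all configurations. Then $f\ge0$ and $f(q\varepsilon)=1$. Multiplying the equations (1) on the right by $T_\beta$ gives
$$f(pX\beta)=\sum_{pX\xrightarrow{x}r\alpha}x\,f(r\alpha\beta).$$
By induction on $n$, it follows that $f(c)\ge\mathbb P_c(\text{reach }q\varepsilon\text{ within }n\text{ moves})$ for every configuration $c$. Let $n\to\infty$. ∎

Fix the initial configuration $c=p_0\gamma$. For $F\subseteq H$, put
$$b(F)=\mathbb P_c(\mathrm{Inf}\cap F\ne\emptyset).$$
A head without rules never belongs to $\mathrm{Inf}$, so we may delete such heads from $F$ without changing $b(F)$. Having done so, define a pPDA $\Delta_{F,z}$ for each $0<z<1$ by two changes to $\Delta$:

* Add a control state $\dagger$ that empties the stack, with rules $\dagger X\xrightarrow{1}\dagger\varepsilon$ for all $X\in\Gamma$.
* For each $pX\in F$, multiply the probabilities of its rules by $1-z$ and add the rule $pX\xrightarrow{z}\dagger\varepsilon$.

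**Lemma 4.** *We have*
$$b(F)=\inf\{\,T_\gamma(p_0,\dagger):\ 0<z<1,\ T\text{ satisfies }\mathrm{Eq}(\Delta_{F,z})\,\}.\tag{2}$$
*In particular, $b(F)$ is effectively definable.*

*Proof.* A run of $\Delta_{F,z}$ can be generated by following a run of $\Delta$ and, at each visit to $F$, aborting to $\dagger$ independently with probability $z$. Let $N\le\infty$ be the number of visits to $F$ in the run of $\Delta$. Then $\Delta_{F,z}$ reaches $\dagger\varepsilon$ with probability
$$\mathbb E_c\big[1-(1-z)^N\big],\qquad\text{where }(1-z)^\infty=0.$$
As $z$ decreases to 0, the quantity $1-(1-z)^N$ decreases to the indicator of $\{N=\infty\}$. By bounded convergence, the infimum of the expectation over $z$ is $\mathbb P_c(N=\infty)$. This equals $b(F)$ because $F$ is finite. Lemma 3, applied to $\Delta_{F,z}$, now gives (2).

The constraints $\mathrm{Eq}(\Delta_{F,z})$ are polynomial in $z$ and the entries of $T$. By (2), the first-order formula
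$$\psi(u):\qquad\exists z\,\exists T\ \big(0<z<1\ \wedge\ \mathrm{Eq}(\Delta_{F,z})\ \wedge\ T_\gamma(p_0,\dagger)<u\big)$$
holds exactly when $b(F)<u$. So $b(F)$ is the unique $y$ satisfying $\forall u\,(\psi(u)\leftrightarrow y<u)$. ∎

*Proof of Theorem 1.* For every $U\subseteq H$ we have $\mathbb P_c(\mathrm{Inf}\subseteq U)=1-b(H\setminus U)$. By inclusion–exclusion,
$$\mathbb P_c(\mathrm{Inf}=S)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\big(1-b(H\setminus U)\big).\tag{3}$$
So $\mathbb P_c(\mathrm{Inf}=S)$ is effectively definable for every pPDA and every set $S$ of heads.

Apply this to the product of $\Delta$ with the Muller automaton. The product has control states $Q\times B$ and starts in $(p_0,s_0)\gamma$. For each rule $pX\xrightarrow{x}q\alpha$ and each $s\in B$, it has the rule
$$(p,s)X\xrightarrow{x}(q,\delta(s,pX))\,\alpha .$$
Its runs correspond bijectively to those of $\Delta$, with the same probabilities. A run is accepted exactly when, in the product, $\mathrm{Inf}$ is nonempty and its projection to $B$ belongs to $\mathcal M$. The probability of acceptance is therefore a finite sum of numbers of the form (3). ∎

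## 4. Proof of Theorem 2

We show that $\mathrm{Obs}$ is almost surely a computable function of $\mathrm{Inf}$.

For $t\ge0$ and $a\in A$, let $J_{t,a}$ be the event that the run is infinite, $t=t_i$ for some $i$, and the $i$-th observation is $a$. Regard each head $h$ as a configuration of height one, and put
$$e(h,a)=\mathbb P_h(J_{0,a}),\qquad O(S)=\{a\in A: e(h,a)>0\text{ for some }h\in S\}.$$

Let $\mathcal G_t$ be the σ-field generated by the run up to time $t$. *Lévy's zero–one law* [14, Theorem 14.2] says that, for every measurable set $K$ of runs, $\mathbb P_c(K\mid\mathcal G_t)$ converges almost surely to the indicator of $K$. We use it as in the classical recurrence criterion of Orey; see [15] for that criterion in verification.

**Lemma 5.** *Almost surely, $\mathrm{Obs}=O(\mathrm{Inf})$.*

*Proof.* Suppose the configuration at time $t$ is $h\beta$. Then $J_{t,a}$ holds exactly when the rest of the run is obtained from a run that starts at $h$ and satisfies $J_{0,a}$ by appending $\beta$ to every stack. Appending $\beta$ preserves transition probabilities, so
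$$\mathbb P_c(J_{t,a}\mid\mathcal G_t)=e(h,a)\quad\text{on the event }\{h_t=h\}.\tag{4}$$

By (4), the countably many events $J_{t,a}\cap\{h_t=h\}$ with $e(h,a)=0$ are null. Take a run outside all of them, and let $a\in\mathrm{Obs}$. Then $J_{t,a}$ holds for infinitely many $t$, and infinitely many of these times have the same head $h$. Thus $h\in\mathrm{Inf}$ and $e(h,a)>0$, so $a\in O(\mathrm{Inf})$.

Conversely, fix $h$ and $a$ with $e(h,a)>0$, and let $K_n=\bigcup_{t\ge n}J_{t,a}$. On runs with $h\in\mathrm{Inf}$, equation (4) gives $\mathbb P_c(K_n\mid\mathcal G_t)\ge e(h,a)$ for infinitely many $t$. These conditional probabilities therefore do not tend to 0. By Lévy's law, almost every such run lies in every $K_n$, which means that $a\in\mathrm{Obs}$. ∎

*Proof of Theorem 2.* By Lemma 5, the probability of acceptance is
$$\sum_{\emptyset\ne S\subseteq H,\ \ O(S)\in\mathit{Acc}}\mathbb P_c(\mathrm{Inf}=S).$$
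Each term is effectively definable by (3). It remains to compute $O$, that is, to decide whether $e(h,a)>0$. We express $J_{0,a}$ by a Muller automaton.

Let $k\ge1$ bound $|\alpha|$ over all rules $pX\to q\alpha$. In an infinite run from $h$ we have $t_1=0$, and $t_2$ is the first positive time at which the least of the heights at times $1,2,\ldots$ is attained. This least height is at most $k$, because the height at time 1 is at most $k$.

Tag each stack symbol with its position from the bottom, truncated at $k+1$. The result is again a pPDA: when a rule replaces a symbol with tag $i$, the $j$-th new symbol from the bottom gets the tag $\min(i+j-1,k+1)$.

Now let a deterministic finite automaton read the tagged heads. It skips $h_0$ and simulates $\mathcal A$ on $h_1h_2\cdots$. It also records the least tag read since time 1, together with the state of $\mathcal A$ just after the first head bearing that tag. The record changes only finitely often, and the last state recorded is the first observation. Accept if every state visited infinitely often records $a$.

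This deterministic Muller automaton recognises $J_{0,a}$. Theorem 1 and Tarski's theorem therefore decide whether $e(h,a)>0$. ∎

## 5. Remarks

**An example.** The running example of [1] is the walk on $\mathbb Z$ that starts at 0 and moves right with probability $x$ and left with probability $1-x$. Let $F$ contain only the head representing 0. The return probability is $r=2\min(x,1-x)$. The probability $v$ of aborting satisfies $v=z+(1-z)rv$, so
$$v=\frac{z}{1-(1-z)r}.$$
Its infimum over $z$ is 1 if $x=1/2$ and 0 otherwise, as expected. The strict inequality $z>0$ in (2) is essential, since with $z=0$ the run never aborts.

**The formula.** The formula of Theorem 1 is written down directly from the rules, without calling a decision procedure. The rule probabilities may be left in it as free variables.

For a deterministic Büchi automaton, the acceptance probability is a single number $b(F)$ in the product. So "the probability is less than $u$" is the existential sentence $\psi(u)$. This sentence has polynomial size once partial matrix products are named by auxiliary variables. It can be decided in polynomial space, because the existential theory of the reals is in PSPACE [16]. For Muller conditions, (3) has exponentially many terms. Theorems 1 and 2 assert no complexity bound, and we claim no improvement on the bounds of [4, 6].

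**Until probabilities.** The "generalized random walk problem" of [1, §3] asks for the probability of reaching $C_2$ through $C_1$, where these sets of configurations are recognised by finite automata reading the stack bottom-up. It follows from Lemma 3 alone.

Add a bottom symbol without rules. As in [17], tag each symbol with the state transformations that the word beneath it induces on the two automata. Heads then determine membership in $C_1$ and $C_2$. Delete the rules of heads outside $C_1\cup C_2$, and send heads in $C_2$ to the stack-emptying state $\dagger$ with probability 1. The required probability is that of reaching $\dagger\varepsilon$, which is effectively definable by Lemma 3.

The PCTL results of [1, §4] are separate from Theorems 1 and 2 and are not treated here.
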